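# Quantization and reduction without strata

Claude

*Autonomous unpublished manuscript*

**Abstract**

A short proof is given of Teleman's quantization theorem: when a reductive group $G$ acts on a polarized projective variety $(X,\mathcal L)$ with rational singularities, the invariant cohomology of $\mathcal L$ is computed, in every degree, on the GIT quotient. The quotient may be singular or empty, and $\mathcal L$ need not descend. The proof never examines the unstable locus. Classes on the quotient are pulled back along the rational map $X\dashrightarrow X/\!/G$, and this operation is shown to invert restriction by varying the polarization on the product of $X$ with a compactification of $G$.

**Contents**

0. Introduction
1. Pulling back from a quotient
2. The semistable sets of $X\times\overline G$
3. Quantization commutes with reduction
4. Relative version and rigidity
5. Complement: avoiding resolution of singularities

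## 0. Introduction

Let a complex reductive group $G$ act on an irreducible projective manifold $X$ and on an ample line bundle $\mathcal L$. Write $q:X^{\rm ss}\to X/\!/G$ for the quotient of the semistable set, and $q^G_*$ for the invariant direct image. Teleman's theorem [T, (2.11.a), (3.2.a)] says that restriction

$$H^*(X;\mathcal L^h)^G\longrightarrow H^*(X^{\rm ss};\mathcal L^h)^G=H^*(X/\!/G;\,q^G_*\mathcal L^h)$$

is bijective for $h>0$, and also for $h=0$ if $X^{\rm ss}\neq\emptyset$. Rational singularities may be allowed on $X$ [T, (2.13)]. We prove this statement, in the same generality, as Theorem 3.1.

The main observation is that an invariant class on a semistable set can be pulled back to all of $X$ through the quotient, and that the result is unchanged when that semistable set is replaced by a smaller one. The first fact gives surjectivity at once. For injectivity, polarize $X\times\overline G$ by $\mathcal L\boxtimes\mathcal O(t)$, where $\overline G$ is a projective closure of $G$. An invariant class $\alpha$ on $X$ lifts to the product, restricts to the semistable set, and returns to $X=X\times\{1\}$ as a class $\alpha_t$. The semistable set on a wall contains those on either side, so $\alpha_t$ is independent of $t$. For large $t$ it equals $\alpha$, while for small $t$ it depends only on $\alpha|_{X^{\rm ss}}$.

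The theorem goes back to Guillemin and Sternberg [GS] for sections; for Riemann–Roch numbers, see [M], [MS], [TZ]. Broer and Sjamaar [Sj, Thm. 2.23] deduced a special case from Boutot's theorem [B]. Teleman's proof uses the Kirwan–Ness stratification [K], the structure of each stratum as an induced affine bundle, and a weight estimate on the cohomology with supports. The same stratification underlies the derived-category proofs and extensions [HL], [BFK]. The analytic proof of Braverman [Br], extended by Zhang [Z], rests on the spectral estimates of [TZ].

The argument below uses no one-parameter subgroups, weights, moment maps, local cohomology or vanishing theorems of Kodaira type. Even the Hilbert–Mumford criterion is absent. From the group we need only that taking invariants is exact and preserves finite generation. The other input is a resolution of a rational map, which need not be equivariant; for smooth $X$, a normalization will do.

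Sections 1 and 2 contain one lemma each, and Section 3 combines them to prove the theorem. Section 4 deduces the relative and rigidity theorems of [T]. Section 5 explains how to dispense with resolutions.

*Notes.* (i) The constructions have precedents. Comparing the cohomology of a quotient with that of a resolution upstairs is the method of Boutot [B] and Kovács [Ko]. Pull-back along $X\dashrightarrow X/\!/G$ is used for numerically flat bundles by Paul [Pa]. The quotients of $X\times\overline G$ are versions of Lerman's symplectic cuts [Le]; see [EG] for the algebraic construction, and [P], [MT] for cuts by group compactifications. Cuts were applied to the Riemann–Roch problem in [DGMW], [M] and [MS]. The inclusion of semistable sets at a wall is basic to [DH] and [Th], and our derivation from generators follows the orbit-cone method of [BH]. What appears to be new is the constancy of $\alpha_t$, and its use to prove the theorem.

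(ii) The refinements in [T] which are formulated in terms of strata (vanishing on each stratum, adapted vector bundles, the bound for negative powers) are not addressed here. Neither are the results on differential forms and on moduli of bundles.

## 1. Pulling back from a quotient

*Standard facts.* We work over $\mathbb C$. The reductive group $G$ may be disconnected. Varieties are reduced, but need not be irreducible. A variety is *semiprojective* if it is projective over an affine variety. This generality is only needed for Section 4, and the reader may substitute "projective" until then.

(1.1) Let $\mathcal N$ be an ample $G$-line bundle on a semiprojective $G$-variety $Z$. Write $Z_\sigma$ for the set where a section $\sigma$ is nonzero. We use the following facts; see [MFK, Ch. 1] for (i) and (ii), [Ha1, II.5.14] for (iii), and [Hi], [KM, §5.1] for (iv).

(i) The algebra $\bigoplus_{m\ge0}\Gamma(Z;\mathcal N^m)$ is finitely generated. Rational $G$-modules are semisimple, and the invariants in a finitely generated rational $G$-algebra are finitely generated.

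(ii) The semistable set $U=Z^{\rm ss}(\mathcal N)$ is the union of the affine sets $Z_\sigma$, for $\sigma\in\Gamma(Z;\mathcal N^m)^G$ and $m>0$. It has a categorical quotient
$$q:U\to Q=\operatorname{Proj}\bigoplus_{m\ge0}\Gamma(Z;\mathcal N^m)^G,$$
and $Q$ is projective over $S=\operatorname{Spec}\Gamma(Z;\mathcal O)^G$. The sets $Q_\sigma=\operatorname{Spec}\Gamma(Z_\sigma;\mathcal O)^G$ form a basis of open sets of $Q$, and $q^{-1}Q_\sigma=Z_\sigma$.

(iii) Let $\sigma$ be a global section of any line bundle, and let $s$ be a section of another one over $Z_\sigma$. Then $\sigma^e s$ extends by zero to a regular section on $Z$, for all large $e$. This extension is invariant if $\sigma$ and $s$ are.

(iv) An irreducible variety $X$ has a *resolution*, that is, a projective birational morphism $\pi:Y\to X$ with $Y$ smooth and irreducible. One says that $X$ has *rational singularities* if $\mathbb R\pi_*\mathcal O_Y=\mathcal O_X$ for every resolution; smooth varieties have this property. By the projection formula, $\pi^*$ is then bijective on the cohomology of a line bundle over any open subset of $X$.

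For a $G$-line bundle $\mathcal E$ on $Z$, let $q^G_*\mathcal E$ be the sheaf $V\mapsto\Gamma(q^{-1}V;\mathcal E)^G$ on $Q$. Its Čech complex for a finite cover by sets $Q_\sigma$ is the invariant part of the Čech complex of $\mathcal E$ for the cover by the $Z_\sigma$. By (i), pull-back therefore identifies

$$H^*(Q;q^G_*\mathcal E)=H^*(U;\mathcal E)^G.\tag{1.2}$$

*The pull-back.* Fix $Z$ and $\mathcal E$, an irreducible variety $X$ with rational singularities, and a morphism $j:X\to Z$. No equivariance is required of $j$. Call an open set $U\subset Z$ *admissible* if it meets $j(X)$ and is the semistable set of an ample $G$-line bundle $\mathcal N$ with the following property:

(1.3) For some integers $a>0$ and $b\ge0$, the bundle $\mathcal N^b\otimes\mathcal E^{-a}$ has an invariant global section $w$ with no zeros on $j(X)$.

(1.4) PULL-BACK LEMMA. *For admissible $U$, there are degree-preserving linear maps*
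$$P_U:H^*(U;\mathcal E)^G\longrightarrow H^*(X;j^*\mathcal E)$$
*with the following properties.*

(a) *The restriction of $P_U(\beta)$ to $j^{-1}U$ is $j^*\beta$.*

(b) *If $U'\subset U$ are both admissible, then $P_{U'}(\beta|_{U'})=P_U(\beta)$.*

*Proof.* By a *map of pairs* $(Y,\mathcal G)\to(Q,\mathcal F)$ we mean a morphism $f:Y\to Q$ together with a sheaf map $\mathcal F\to f_*\mathcal G$. Cohomology is contravariant for such maps. If $Y$ is irreducible and $\mathcal G$ is a line bundle, a map of pairs is determined by its restriction to any nonempty open subset of $Y$.

Resolve the closure in $X\times_SQ$ of the graph of $qj:j^{-1}U\to Q$. This gives a resolution $\pi:Y\to X$ and a morphism $f:Y\to Q$ which equals $qj\pi$ on $Y^\circ=(j\pi)^{-1}U$. Put $\mathcal E_Y=(j\pi)^*\mathcal E$ and $\mathcal F=q^G_*\mathcal E$. We claim that the composite
$$(Y^\circ,\mathcal E_Y)\to(U,\mathcal E)\to(Q,\mathcal F)$$
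extends to a map of pairs $f:(Y,\mathcal E_Y)\to(Q,\mathcal F)$.

Take $\sigma\in\Gamma(Z;\mathcal N^m)^G$ with $m>0$, and $s\in\mathcal F(Q_\sigma)=\Gamma(Z_\sigma;\mathcal E)^G$. We must show that the pull-back of $s$ is regular on all of $f^{-1}Q_\sigma$. The ratio $\phi=(ws^a)^m/\sigma^b$ is an invariant regular function on $Z_\sigma$, hence a regular function on $Q_\sigma$. After pulling the sections back by $j\pi$, we have
$$s^{am}=(f^*\phi)\cdot\sigma^b\cdot w^{-m}\qquad\text{on }Y^\circ\cap f^{-1}Q_\sigma .$$
The right side is regular on $f^{-1}Q_\sigma$, because $b\geq 0$ and $w$ has no zeros on $Y$. Since $Y$ is normal, $s$ is regular there too. This proves the claim.

Using (1.2) and (1.1.iv), define
$$P_U=(\pi^*)^{-1}\circ f^*.$$
On $Y^\circ$ we have $\pi^*P_U(\beta)=\pi^*j^*\beta$. As $\pi^*$ is also bijective over $j^{-1}U$, this gives (a).

For (b), mark the objects attached to $U'$ with primes. Replacing $Y$ by a resolution which dominates it does not change $P_U$, so we may assume that $Y=Y'$. The inclusion $U'\subset U$ induces a morphism of categorical quotients. Restriction of invariant sections makes it a map of pairs $\rho:(Q',\mathcal F')\to(Q,\mathcal F)$, and under (1.2), $\rho^*$ is restriction from $U$ to $U'$. The maps of pairs $\rho f'$ and $f$ agree on the nonempty open set $(j\pi)^{-1}U'$, hence everywhere. Thus $f'^*\rho^*=f^*$, which is (b). The case $U'=U$ shows that $P_U$ is independent of all choices. □

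## 2. The semistable sets of $X\times\overline G$

Let $X$ be an irreducible semiprojective $G$-variety with an ample $G$-line bundle $\mathcal L$. Realize $G$ as a closed subgroup of some $\mathrm{SL}_r$, and let $\overline G$ be its closure in $\mathbb P(\mathrm{Mat}_r\oplus\mathbb C)$. The group acts on $\mathrm{Mat}_r$ by left multiplication and trivially on $\mathbb C$. The last coordinate $u$ is an invariant section of $\mathcal O(1)$, and its nonvanishing set in $\overline G$ is exactly $G$. Set
$$Z=X\times\overline G,\qquad p(x,y)=x,\qquad j(x)=(x,1),\qquad \mathcal L^n(d)=\mathcal L^n\boxtimes\mathcal O(d),$$
with the diagonal action on $Z$. The action map $G\times j(X)\to Z$ is an isomorphism onto the dense open set $Z_u=X\times G$.

By (1.1.i), the bigraded algebra
$$A=\Big[\Big(\bigoplus_{n\ge0}\Gamma(X;\mathcal L^n)\Big)\otimes\Big(\mathbb C\oplus\bigoplus_{d>0}\Gamma(\overline G;\mathcal O(d))\Big)\Big]^G$$
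is finitely generated. Its pieces are $A_{n,0}=\Gamma(X;\mathcal L^n)^G$ and, for $d>0$, $A_{n,d}=\Gamma(Z;\mathcal L^n(d))^G$. We regard all homogeneous elements as sections on $Z$. For $(n,d)\ne(0,0)$, say that the elements of $A_{n,d}$ have *slope* $d/n\in[0,\infty]$.

For rational $t\ge0$, let $U_t$ be the union of the sets $Z_\sigma$ with $\sigma$ of slope $t$. Then
$$U_0=p^{-1}X^{\rm ss},\qquad U_{d/n}=Z^{\rm ss}(\mathcal L^n(d))\quad\text{for }n,d>0,$$
and in the second case $\mathcal L^n(d)$ is ample.

(2.1) WALL LEMMA. *There are rational numbers $0\le t_0<t_1<\dots<t_k$, with $k\geq1$, such that:*

(a) *every element of slope less than $t_0$ is zero, while $U_t$ meets $j(X)$ for all $t\ge t_0$;*

(b) *$U_t\subset U_{t_{i-1}}\cap U_{t_i}$ whenever $t_{i-1}<t<t_i$;*

(c) *$j(X)\subset U_{t_k}$.*

*Proof.* The sets $j^{-1}U_t$ increase with $t$. Indeed, multiplying a power of a section by a power of $u$ raises its slope to any larger rational value, without changing its zeros on $j(X)$.

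Choose $n>0$ and finitely many sections of $\mathcal L^n$ without common zeros on $X=j(X)$. Each extends uniquely to an invariant section of $p^*\mathcal L^n$ on $G\times j(X)=Z_u$. By (1.1.iii), its product with $u^d$ extends to an element of $A_{n,d}$ for all large $d$. Hence $j^{-1}U_t=X$ for large $t$.

Now choose finitely many nonzero homogeneous generators of $A$ over $A_{0,0}$, none of bidegree $(0,0)$. The slope of a monomial in these lies between the least and the greatest slope of its factors. By the previous paragraph, some generator has finite slope. Let $t_0<\dots<t_{k-1}$ be the finite slopes of the generators, and take $t_k>t_{k-1}$ large enough for (c).

The first half of (a) is now clear. A generator of slope $t_0$ cannot vanish identically on $j(X)$, because it is invariant and $G\cdot j(X)$ is dense. This gives the second half.

For (b), let $z\in U_t$. Some monomial of slope $t$ is nonzero at $z$. No generator has slope strictly between $t_{i-1}$ and $t_i$, so this monomial has a factor $\sigma$ of slope at most $t_{i-1}$ and a factor $\tau$ of slope at least $t_i$. The monomials in $\sigma$ and $\tau$ are nonzero at $z$, and they realize both slopes $t_{i-1}$ and $t_i$. □

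## 3. Quantization commutes with reduction

(3.1) THEOREM (Teleman). *Let $X$ be an irreducible semiprojective $G$-variety with rational singularities, and let $\mathcal L$ be an ample $G$-line bundle. Let $h\ge0$ be an integer, with $h>0$ if $X^{\rm ss}=\emptyset$. Then restriction is an isomorphism*
$$H^*(X;\mathcal L^h)^G\xrightarrow{\ \sim\ }H^*(X^{\rm ss};\mathcal L^h)^G=H^*(X/\!/G;\,q^G_*\mathcal L^h).$$

If $\mathcal L^h$ descends to a line bundle on $X/\!/G$, then $q^G_*\mathcal L^h$ is that line bundle, since $q^G_*\mathcal O=\mathcal O$.

*Proof of surjectivity.* We may assume that $X^{\rm ss}\ne\emptyset$. In Section 1, take $Z=X$, $j=\mathrm{id}$ and $\mathcal E=\mathcal L^h$. The set $X^{\rm ss}$ is admissible, with $\mathcal N=\mathcal L$ and $(a,b,w)=(1,h,1)$. By (1.4.a), every invariant class on $X^{\rm ss}$ extends to $X$. Restriction is $G$-linear, so the invariant component of an extension is again an extension.

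*Proof of injectivity.* Take $Z$, $p$ and $j$ from Section 2, and put $\mathcal E=p^*\mathcal L^h$, so that $j^*\mathcal E=\mathcal L^h$. Let $I$ be the set of positive rational numbers $t\ge t_0$. For $t=d/n\in I$, the set $U_t$ is admissible: it meets $j(X)$ by (2.1.a), and (1.3) holds with
$$\mathcal N=\mathcal L^n(d),\qquad (a,b,w)=(n,\,h,\,u^{dh}).$$
Given $\alpha\in H^*(X;\mathcal L^h)^G$, the class $p^*\alpha$ is invariant, and we define
$$\alpha_t=P_{U_t}\big(p^*\alpha|_{U_t}\big)\in H^*(X;\mathcal L^h),\qquad t\in I.$$
By (2.1.b) and (1.4.b), the value of $\alpha_t$ at an interior point of $[t_{i-1},t_i]$ equals its value at each endpoint lying in $I$. So $\alpha_t$ is constant on $I\cap[t_0,t_k]$. By (2.1.c) and (1.4.a), its value at $t_k$ is $j^*p^*\alpha=\alpha$. Thus

$$\alpha=P_{U_t}\big(p^*\alpha|_{U_t}\big)\qquad\text{for all }t\in I\cap[t_0,t_k].\tag{3.2}$$

Suppose that $\alpha|_{X^{\rm ss}}=0$. It suffices to find one such $t$ for which $p^*\alpha|_{U_t}=0$.

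If $X^{\rm ss}\ne\emptyset$, then $t_0=0$. Any rational $t$ with $0<t<t_1$ will do, because $U_t\subset U_0=p^{-1}X^{\rm ss}$.

If $X^{\rm ss}=\emptyset$, then $t_0>0$ and $h>0$, and we take $t=t_0$. Let $\sigma\in A_{n,d}$ have slope $t_0$, and let $s\in\Gamma(Z_\sigma;\mathcal E)^G$. For large $e$, the section $\sigma^es$ extends to an element of $A_{en+h,\,ed}$. Its slope is less than $t_0$, so $s=0$ by (2.1.a). The invariant direct image of $\mathcal E$ on the quotient of $U_{t_0}$ is therefore zero, and $H^*(U_{t_0};\mathcal E)^G=0$ by (1.2). □

(3.3) *Remark.* The sign of $h$ enters through the condition $b\ge0$ in (1.3), and the singularities of $X$ through the inversion of $\pi^*$. Neither hypothesis can simply be dropped; see the examples in [T, §4].

## 4. Relative version and rigidity

The deductions in this section follow [T, §5]. Let $X$ be a polarized semiprojective $G$-variety. Let $\varphi:X'\to X^{\rm ss}$ be a projective $G$-morphism, with a relatively ample $G$-line bundle $\mathcal M$. Assume that $X'$ is irreducible, with rational singularities. The relative quotient is
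$$\psi:\ X'/\!/G=\operatorname{Proj}\bigoplus_{n\ge0}q^G_*\varphi_*\mathcal M^n\longrightarrow X/\!/G.$$
Write $q'$ for the quotient map from the relatively semistable set of $X'$.

(4.1) COROLLARY. *For $h>0$, and also for $h=0$ if $X'/\!/G\ne\emptyset$, restriction gives isomorphisms*
$$q^G_*\,\mathbb R^i\varphi_*\mathcal M^h\cong\mathbb R^i\psi_*\,q'^{\,G}_*\mathcal M^h\qquad(i\ge0).$$

*Proof.* For an affine open $V\subset X/\!/G$, the variety $X'_V=\varphi^{-1}q^{-1}V$ is semiprojective, with GIT quotient $\psi^{-1}V$. The sections of the two sheaves over $V$ are $H^i(X'_V;\mathcal M^h)^G$ and $H^i(\psi^{-1}V;q'^{\,G}_*\mathcal M^h)$. Both vanish if $X'_V$ is empty. Otherwise $X'_V$ is dense, so it contains semistable points whenever $X'$ does, and (3.1) applies. The resulting isomorphisms are compatible with shrinking $V$. □

(4.2) COROLLARY. *If $\mathbb R\varphi_*\mathcal O=\mathcal O$ and $X'/\!/G\ne\emptyset$, then*
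$$H^*(X'/\!/G;\psi^*\mathcal W)=H^*(X/\!/G;\mathcal W)$$
*for every vector bundle $\mathcal W$ on $X/\!/G$.*

*Proof.* By (4.1), $\mathbb R\psi_*\mathcal O=\mathcal O$. Apply the projection formula. □

When $X$ is irreducible with rational singularities, the choice $X'=X^{\rm ss}$ gives invariance under a small change of polarization [T, (5.5)]. The product of $X^{\rm ss}$ with a flag variety gives invariance under shift desingularization [T, (5.6)].

## 5. Complement: avoiding resolution of singularities

For smooth $X$, (1.1.iv) can be replaced by the following well-known consequence of Grothendieck duality [Ha2].

(5.1) LEMMA. *Let $\pi:Y\to X$ be a projective birational morphism of irreducible varieties, with $X$ smooth and $Y$ normal. Then $\mathcal O_X\to\mathbb R\pi_*\mathcal O_Y$ has a left inverse in the derived category.*

*Proof.* The canonical sheaf $\omega_Y$ consists of the top forms regular on the smooth locus. It is also the lowest cohomology sheaf of the dualizing complex. Pull-back of forms, followed by the trace, therefore gives maps
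$$\omega_X\to\mathbb R\pi_*\pi^*\omega_X\to\mathbb R\pi_*\omega_Y\to\omega_X.$$
The composite is an endomorphism of a line bundle. It is the identity on a dense open set, hence everywhere. Tensor with $\omega_X^{-1}$. □

Each half of the proof of (3.1) needs only finitely many admissible sets: for injectivity, those at the positive $t_i$ and one from each interval. Take for $Y$ the normalized closure of the graph of the map from $X$ to the product of their quotients. In the definition of $P_U$, replace $(\pi^*)^{-1}$ by the map induced by one fixed left inverse from (5.1). This map commutes with restriction to open subsets of $X$, which gives (1.4.a). The extension of sections used only normality of $Y$, and the proof of (1.4.b) is unchanged.

In this form the argument works for smooth $X$ and linearly reductive $G$ over any algebraically closed field, as in [T, (10.1.c)].
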